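\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}^2}
\newcommand{\Cob}{\mathbf{ChCob}^3_{/l}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\title[Tait graphs and the generalised Khovanov complex]{Tait graphs and the invariance of the generalised Khovanov complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Khovanov \cite{Kh} lifted the Jones polynomial to a bigraded homology theory. Bar-Natan \cite{BN05} showed that its invariance can be proved for tangles before any algebra is applied, in a category of cobordisms modulo three local relations $S$, $T$ and $4Tu$. A second, odd lift was found by Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. Its saddle maps commute only up to signs that depend on the whole diagram, so it does not fit into Bar-Natan's category. Putyra \cite{P08} united the two theories using cobordisms with chronologies, in which reordering critical points costs a monomial in three units $X,Y,Z$. His main theorem says that the resulting complex $\Kh(T)$ is an invariant of the tangle up to chain homotopy.

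Two things make his proof long. First, the complex exists only if the edges of the cube of resolutions can be rescaled so that all faces anticommute. This is deduced from a cocycle condition, which is checked, as in \cite{ORS}, on a list of the configurations of three arcs. The last chapter of \cite{P08} asks for an argument without such a list. Second, planar composition of chronological cobordisms is not functorial. Explicit homotopy equivalences, computed with $T$ and $4Tu$, must therefore be carried from a small tangle to the whole diagram by a calculus of cubes of complexes.

The later version \cite{P14} arranges changes of chronology in a 2-category and keeps the explicit homotopies. Naisse and Putyra \cite{NP} obtain a gluing formula from quasi-associative arc algebras. Schelstraete and Vaz \cite{SV} replace the rescaling by a graded tensor product of complexes. Their invariant lives in a different category, that of graded $\mathfrak{gl}_2$-foams, and most of their results rest on a basis theorem proved separately by rewriting theory.

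We prove Putyra's theorem in his own category, for all tangles and all $X,Y,Z$, directly from the defining relations. The rescaling is given by a closed formula in terms of the Tait graph (Theorem~\ref{thm:formula}). It is verified on a single square, and no three-dimensional face is examined. All three Reidemeister moves then follow from one split exact sequence, applied inside the complex of the whole diagram, so there is no homotopy to extend. We need no tensor product of complexes, no classification of cobordisms and no non-degeneracy theorem. The relation $T$ is not used either.

Several ingredients are borrowed. The two independence lemmas (\ref{lem:unique} and~\ref{lem:arrows}) are those of \cite[\S2]{ORS}. The pattern of cancellations for the moves, including the five-term complex for the third, is that of \cite{Kh,BN02} and \cite[\S3]{ORS}, here carried out on cobordisms. Lemma~\ref{lem:circle} is a chronological form of delooping \cite{BN07}, in the dotless version of Naot \cite{Na}. Signs in the odd theory were related to orientations of homology groups by Scaduto \cite{Sc} and Daemi \cite{Da}, who use branched double covers; we orient only $H_0$ of a graph. That saddles should fall into two kinds, each of a fixed degree, is the guiding idea of \cite{SV}. What I have not found elsewhere is the closed formula with its direct verification, and the short proof that these ingredients give together.

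The paper has five sections. The first recalls diagrams and proves two lemmas on Tait graphs. The second describes the category of cobordisms and the exact sequence of a small circle. The third contains the homological algebra. The complex is constructed and its invariance proved in the fourth, and the last collects some consequences.

\section{Tangles and their graphs}

This section involves no cobordisms. It fixes the notation for resolutions and translates them into subgraphs of a graph.

\subsection{Basic definitions}

Fix a finite set $B\subset\partial\D$. Tangle diagrams lie in $\D$ and have boundary $B$. A diagram without crossings is called a \emph{flat tangle}. A \emph{closure} is a crossingless diagram with boundary $B$ drawn outside $\D$; it completes every flat tangle to a collection of circles in the plane. For $B=\emptyset$ we take the empty closure.

Each crossing has a $0$- and a $1$-resolution. At a positive crossing the $0$-resolution is the oriented one. We equip each crossing with an \emph{arrow}, that is, an oriented arc between the two strands of the $0$-resolution. Surgery along it gives the $1$-resolution. Rotating the arrow clockwise by $90^\circ$ gives the \emph{turned arrow}, which connects the two strands of the $1$-resolution.

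If the crossings of $T$ are numbered $1,\dots,n$, a \emph{state} $v\in\{0,1\}^n$ determines a flat tangle $T_v$. For $v_i=0$ we write $v+i$ for the state with $v_i$ changed to $1$, and $(v,i)$ for the edge $v\to v+i$ of the cube $I^n$.

By Reidemeister's theorem, two diagrams of a tangle are related by planar isotopies and the following moves, with arbitrary orientations of the strands:
\begin{enumerate}[label=($R_\arabic*$)]
\item removing a positive kink;
\item removing two cancelling crossings;
\item the relation $t_1t_2t_1=t_2t_1t_2$ between braid generators whose $0$-resolution is the trivial braid.
\end{enumerate}
The mirror moves are not needed. A negative kink is created by applying $R_2$ to a U-turn and removing the positive kink that appears. The mirror of $R_3$ is the relation between the inverse braids, which follows from $R_2$ and $R_3$.

\subsection{The Tait graph}\label{sec:tait}

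Fix a closure, and colour the regions of the closed diagram black and white like a chessboard. The \emph{Tait graph} $G$ has the black regions as vertices, and an edge $e_i$ connecting the two black corners at each crossing $i$. Call a crossing \emph{joining} if its $1$-resolution connects the black corners, and \emph{cutting} if its $0$-resolution does. Orient $e_i$ by the arrow if $i$ is joining, and by the turned arrow if $i$ is cutting.

For a state $v$, let $G_v$ be the spanning subgraph that contains $e_i$ exactly when the resolution $v_i$ connects the black corners. The components of $G_v$ are the black regions of the closure of $T_v$. Write $\beta(A)$ for the number of components of a spanning subgraph $A$.

\begin{lemma}\label{lem:planar}
Let $e\notin A$. The resolution with graph $A+e$ has one circle fewer than the resolution with graph $A$ if $e$ connects different components of $A$, and one circle more otherwise.
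\end{lemma}

\begin{proof}
In the resolution with graph $A$, the two strands at the crossing separate one white region from the black regions $P$ and $Q$ at the ends of $e$. By the Jordan curve theorem, adjacent regions share exactly one circle. So the strands lie on the same circle if and only if $P=Q$. In the plane, surgery on one circle gives two, and surgery between two gives one.
\end{proof}

Order the vertices of $G$, and list the components $P_1,\dots,P_{\beta(A)}$ of each $A$ in the order of their least vertices. Let $V(A)$ be the free Abelian group on the components, and put $\omega_A=P_1\wedge\dots\wedge P_{\beta(A)}$. For an edge $e\notin A$ running from $P_k$ to $P_l$ put $\partial e=P_l-P_k$ and
\[
\theta(A,e)=\begin{cases}0,&k=l,\\ l-1,&k<l,\\ k,&k>l.\end{cases}
\]
Then $V(A+e)=V(A)/\partial e$, and $\theta$ is chosen so that
\begin{equation}\label{eq:omega}
\omega_A=(-1)^{\theta(A,e)}\begin{cases}\omega_{A+e},&\partial e=0,\\ \partial e\wedge\omega_{A+e},&\partial e\neq0.\end{cases}
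\end{equation}
In the second line any lift of $\omega_{A+e}$ may be used.

\begin{lemma}\label{lem:square}
For distinct edges $e,f\notin A$ put
\[
\Theta=\theta(A,e)+\theta(A+e,f)+\theta(A,f)+\theta(A+f,e).
\]
Then $\Theta$ is odd if $\partial e,\partial f\in V(A)$ are linearly independent or $\partial e=-\partial f\ne0$. It is even if $\partial e=\partial f$ or one of them vanishes.
\end{lemma}

\begin{proof}
Apply \eqref{eq:omega} twice, adding $e$ and $f$ in each of the two orders. This writes $\omega_A$ in two ways as a sign times a prefix wedged with $\omega_{A+e+f}$, and the two signs have product $(-1)^\Theta$. The prefixes are $\partial e\wedge\partial f$ and $\partial f\wedge\partial e$ if the vectors are independent. They are $\partial e$ and $\partial f$ if $\partial e=\pm\partial f\ne0$. They coincide if one of the vectors vanishes.
\end{proof}

\section{Cobordisms with chronologies}

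We recall the category of \cite[Chapters 2 and 4]{P08}, listing every relation that will be used, and derive the one property of it that the Reidemeister moves require.

\subsection{The category}

Let $R$ be a commutative ring with units $X,Y,Z$ such that $X^2=Y^2=1$, and put $\pi=XY$. Whether a saddle between flat tangles merges or splits circles depends on the closure. As in \cite{P08}, coefficients are therefore functions of the closure. Let $\Bbbk$ be the ring of $R$-valued functions on the set of closures, so that $\Bbbk=R$ for links. Every formula for a coefficient below is to be read for each closure separately.

A \emph{chronological cobordism} between flat tangles is a surface in $\D\times I$ with vertical boundary $B\times I$, whose height function is Morse with critical points on distinct levels, and whose saddles carry arrows. It is taken up to isotopy through such surfaces. Composition is written from right to left. An \emph{elementary} cobordism has one critical point and is a product outside a small disk. Its \emph{2-index} $\sigma$ is
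\[
\text{merge: }(1,0),\qquad \text{split: }(0,1),\qquad \text{birth: }(-1,0),\qquad \text{death: }(0,-1).
\]
Define
\[
\lambda\big((m,n),(m',n')\big)=X^{mm'}Y^{nn'}Z^{nm'-mn'}.
\]
This is multiplicative in each argument, and $\lambda(x,y)\lambda(y,x)=1$.

Two elementary cobordisms $a,b$ supported in disjoint disks can be performed in either order. Call the pair \emph{regular} if each has the same 2-index in both orders. The final number of circles does not depend on the order. Hence any other pair consists of two saddles, and is either a merge followed by a split in both orders, or a split followed by a merge in both orders. In particular the total 2-index never depends on the order.

\begin{definition}
The category $\Cob(B)$ has flat tangles as objects. Its morphisms are $\Bbbk$-linear combinations of chronological cobordisms modulo the following local relations.
\begin{enumerate}[label=(C\arabic*),itemsep=3pt]
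\item\label{C1} Reversing an arrow multiplies a merge by $X$ and a split by $Y$.
\item\label{C2} A birth followed by a merge of the new circle with a strand is the identity if the arrow points to the new circle. Splitting off a small circle and then killing it is the identity if the turned arrow points to that circle.
\item\label{C3} For $a,b$ with disjoint supports, $ba=\psi(a,b)\,ab$, where $\psi$ is as follows.
\begin{itemize}
\item For a regular pair, $\psi(a,b)=\lambda(\sigma(a),\sigma(b))$.
\item For a merge--split pair, the two arrows connect the same two circles. Then $\psi=Y$ if they start on the same circle, and $\psi=X$ otherwise.
\item For a split--merge pair, the turned arrow of the first saddle and the arrow of the second both connect the two intermediate circles. Then $\psi=1$ if they start on the same circle, and $\psi=\pi$ otherwise. This alternative is the same for both orders.
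\end{itemize}
\item[($S$)] A birth followed by the death of the same circle is zero.
\item[($T$)] A standard torus equals $Z(X+Y)$.
\item[($4Tu$)] Let $O,O'$ be two circles lying side by side in an otherwise empty disk, with births $\eta,\eta'$ and deaths $\eps,\eps'$. Then
\[
Z\eta\eps+Z\eta'\eps'=XM_3+YM_4 .
\]
One of $M_3,M_4$ merges the circles, kills the result, and ends with the births of $O$ and $O'$. The other starts with the deaths of $O$ and $O'$, then creates a circle and splits it.
\end{enumerate}
\end{definition}

The relations \ref{C1}--\ref{C3} are the changes of chronology tabulated in \cite[Chapter 2, \S5]{P08}. The arrows and the order of the births and deaths in $M_3,M_4$ are specified in \cite[Chapter 4, \S2]{P08}. They affect only unit factors and will play no role.

A cobordism $M$ has degree $\chi(M)-|B|/2$, so saddles have degree $-1$, and births and deaths have degree $1$. We allow formal shifts $\Sigma\{m\}$, a cobordism $\Sigma\{m\}\to\Sigma'\{n\}$ having its degree raised by $n-m$. Formal direct sums give the additive category $\Mat(\Cob(B))$.

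\subsection{A circle next to a strand}

\begin{lemma}\label{lem:circle}
Let $\Sigma$ be a non-empty flat tangle, and let $O$ bound a disk disjoint from $\Sigma$. Then the birth and the death of $O$ form a split exact sequence
\[
0\longrightarrow\Sigma\{1\}\xrightarrow{\ \eta\ }\Sigma\sqcup O\xrightarrow{\ \eps\ }\Sigma\{-1\}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The region containing $O$ borders a strand of $\Sigma$. Let $\mu$ merge $O$ with this strand and let $\Delta$ split $O$ off it, with arrows such that $\mu\eta=\id$ and $\eps\Delta=\id$. By ($S$) we have $\eps\eta=0$. Hence $j=\Delta-\eta\mu\Delta$ satisfies $\eps j=\id$ and $\mu j=0$. It follows that $q=\id-\eta\mu-j\eps$ is an idempotent with $q\eta=0$ and $\eps q=0$. We must show that $q=0$.

Let $\Delta'$ split a second small circle $O'$ off the same strand, next to $O$, and let $\mu'$ merge it back, with $\eps'\Delta'=\id$ and $\mu'\eta'=\id$. Compose ($4Tu$) with $\Delta'$ on the right and $\mu'$ on the left. The term $Z\eta'\eps'$ becomes $Z\cdot\id$. In each of the other three terms, \ref{C3} moves either $\eta$ to the end or $\eps$ to the beginning, since these are supported away from $\Delta',\mu',\eta',\eps'$. Thus $\id=\eta f+g\eps$ for some $f$ and $g$, and $q=q(\eta f+g\eps)q=0$.
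\end{proof}

\section{Two facts from homological algebra}

Both lemmas of this section are standard. They hold in any $\Bbbk$-linear additive category.

\subsection{Edge assignments}

Let $\Gamma$ be a finite union of cubes glued along faces, with directed edges and with a height function on vertices that increases by one along each edge. A \emph{projective system} on $\Gamma$ consists of an object at each vertex, a morphism $s_e$ for each edge, and a prescribed unit $\psi$ for each square. If the two paths around the square are $a$ then $b'$, and $b$ then $a'$, we require $s_{b'}s_a=\psi\,s_{a'}s_b$. For a function $\varphi$ from edges to $\Bbbk^\times$, its coboundary on this square is
\[
d\varphi=\frac{\varphi(a)\varphi(b')}{\varphi(b)\varphi(a')}.
\]
Call $\varphi$ an \emph{edge assignment} if $\psi\,d\varphi=-1$ on every square. This is a condition on the prescribed units, and it may be stronger than anticommutativity of the morphisms. When $\Gamma$ is a cube, it makes $\sum_e\varphi(e)s_e$ a differential on the sum of all the objects, graded by height.

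\begin{lemma}\label{lem:unique}
Let $u$ be a function from vertices to $\Bbbk^\times$. If $\varphi$ is an edge assignment, so is $\varphi'(e)=\varphi(e)u(v')u(v)^{-1}$, where $e\colon v\to v'$, and multiplication by $u$ intertwines the two differentials. If $\Gamma$ is simply connected, any two edge assignments are related in this way.
\end{lemma}

\begin{proof}
The first statement is immediate. The ratio of two edge assignments is a $1$-cocycle, and $H^1(\Gamma;\Bbbk^\times)$ is trivial for simply connected $\Gamma$.
\end{proof}

\subsection{Contractible pieces}

\begin{lemma}\label{lem:cancel}
Let $0\to K\to C\to L\to0$ be a sequence of complexes that is split exact in each degree, so that the differential of $C$ has the form $\left(\begin{smallmatrix}d_K&f\\0&d_L\end{smallmatrix}\right)$.
\begin{enumerate}
\item If $f$ is invertible, then $C$ is contractible.
\item If $K$ is contractible, then $C\simeq L$. If $L$ is contractible, then $C\simeq K$.
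\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_Kf+fd_L=0$. In (1), $f^{-1}$ is a contraction. In (2), put $u=hf$ if $h$ contracts $K$, and $u=-fh$ if $h$ contracts $L$. Then $d_Ku-ud_L=f$, so $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ is an isomorphism of complexes $C\to K\oplus L$.
\end{proof}

\section{Khovanov complex}

We first write down an edge assignment for the cube of resolutions, which shows that the complex exists. Then we turn to the Reidemeister moves.

\subsection{The construction of the complex}

Let $T$ be a diagram with $n$ crossings equipped with arrows. Place $T_v\{|v|\}$ at the vertex $v$ of $I^n$, where $|v|=\sum v_i$. Place on the edge $(v,i)$ the saddle $s_i$ along the $i$-th arrow; it has degree zero. Prescribe the unit $\psi(s_i,s_j)$ of \ref{C3} on each square. This is a projective system, the \emph{cube of resolutions}.

Fix a closure and use the notation of \S\ref{sec:tait}. Put
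\[
(g_i,x_i)=\begin{cases}\big((0,1),\,Y\big),& i\text{ joining},\\ \big((1,0),\,X\big),& i\text{ cutting},\end{cases}
\qquad\qquad \kappa=(1,-1).
\]
Then $\lambda(g_i,\kappa)=x_iZ$ and $\lambda(\kappa,\kappa)=\pi$. Let $\delta_i=\beta(G_{v+i})-\beta(G_v)$. By Lemma~\ref{lem:planar}, a joining saddle is a merge when $\delta_i=-1$ and a split when $\delta_i=0$. A cutting saddle is a split when $\delta_i=1$ and a merge when $\delta_i=0$. In all cases the saddle on $(v,i)$ has
\begin{equation}\label{eq:index}
\sigma(s_i)=g_i-\delta_i\kappa .
\end{equation}

\begin{theorem}\label{thm:formula}
For an edge $(v,i)$ let $A=G_v-e_i$ and
\[
w(v,i)=\pi^{\theta(A,e_i)}\;x_i^{\beta(A+e_i)}\;Z^{-\beta(G_v)} .
\]
Then on every square in directions $i,j$
\begin{equation}\label{eq:key}
\psi(s_i,s_j)\,dw=\lambda(g_i,g_j).
\end{equation}
Consequently
\[
\varphi(v,i)=w(v,i)\prod_{j<i}\big(-\lambda(g_i,g_j)\big)^{v_j}
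\]
is an edge assignment for the cube of resolutions.
\end{theorem}

\begin{proof}
On a square in directions $i<j$, the product over earlier crossings has coboundary $-\lambda(g_j,g_i)$. So the last statement follows from \eqref{eq:key}.

Let the square start at $v$, take $\delta_i,\delta_j$ at $v$, and now put $A=G_v-e_i-e_j$. The graphs at the corners are $A$, $A+e_i$, $A+e_j$ and $A'=A+e_i+e_j$, in some order. As $\pi$, $x_i$ and $x_j$ square to $1$,
\[
dw=\pi^{\Theta}\;x_i^{\beta(A')-\beta(A+e_i)}\;x_j^{\beta(A')-\beta(A+e_j)}\;Z^{\delta_j-\delta_i},
\]
with $\Theta$ as in Lemma~\ref{lem:square}. Say that $e_i$ and $e_j$ are \emph{parallel} if they connect the same two distinct components of $A$.

\medskip
\textbf{The edges are not parallel.} Adding one of them does not affect whether the other connects different components. So the pair is regular by Lemma~\ref{lem:planar}, and $\Theta\equiv\delta_i\delta_j\pmod 2$ by Lemma~\ref{lem:square}. Hence
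\[
dw=\pi^{\delta_i\delta_j}(x_iZ)^{\delta_j}(x_jZ)^{-\delta_i}.
\]
On the other hand, \eqref{eq:index} gives
\[
\psi=\lambda(g_i-\delta_i\kappa,\;g_j-\delta_j\kappa)=\lambda(g_i,g_j)\,\pi^{\delta_i\delta_j}(x_iZ)^{-\delta_j}(x_jZ)^{\delta_i},
\]
and \eqref{eq:key} follows.

\medskip
\textbf{The edges are parallel.} Let them connect the components $P$ and $Q$. Now $dw=\pi^\Theta Z^{\delta_j-\delta_i}$, and $\Theta$ is even exactly when both edges start at the same component. Both sides of \eqref{eq:key} are inverted when $i$ and $j$ are exchanged, so three situations remain. In each, the type of the pair is read from Lemma~\ref{lem:planar}.

If both crossings are joining, then $G_v=A$ and $\delta_i=\delta_j$. The pair is merge--split. Its two circles bound $P$ and $Q$, and its arrows are $e_i$ and $e_j$. So $\psi=Y\pi^\Theta$, and $\psi\,dw=Y=\lambda(g_i,g_j)$.

If both are cutting, then $G_v=A'$ and $\delta_i=\delta_j$. The pair is again merge--split. Complete $e_i$ and $e_j$ by paths in $P$ and $Q$ to a simple closed curve in the black region. It crosses each arrow once, so it separates the two circles. The arrows start on the same circle exactly when the turned arrows $e_i,e_j$ go the same way around this curve, that is, when $\Theta$ is odd. So $\psi=X\pi^\Theta$, and $\psi\,dw=X=\lambda(g_i,g_j)$.

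If $i$ is cutting and $j$ is joining, then $G_v=A+e_i$, $\delta_i=1$ and $\delta_j=0$. The pair is split--merge. The two circles produced by $s_i$ bound $P$ and $Q$. The turned arrow of $i$ is $e_i$ and the arrow of $j$ is $e_j$. So $\psi=\pi^\Theta$, and $\psi\,dw=Z^{-1}=\lambda(g_i,g_j)$.
\end{proof}

\begin{definition}
The \emph{bracket} $\bra{T}$ is the complex in $\Mat(\Cob(B))$ given by the cube of resolutions and an edge assignment. If $T$ is oriented, with $n_+$ positive and $n_-$ negative crossings, the \emph{generalised Khovanov complex} $\Kh(T)$ is $\bra T$ shifted so that $T_v$ lies in homological degree $|v|-n_-$ and carries the shift $\{|v|+n_+-2n_-\}$.
\end{definition}

\begin{lemma}\label{lem:arrows}
Up to isomorphism, $\bra T$ does not depend on the edge assignment, the numbering of the crossings or the arrows. It is unchanged by planar isotopy.
\end{lemma}

\begin{proof}
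Lemma~\ref{lem:unique} deals with the edge assignment, and the notion of an edge assignment does not involve the numbering. The trace of a planar isotopy identifies the two projective systems.

Reverse the $i$-th arrow. By \ref{C1} this multiplies the saddle on each edge $e$ by a factor $\rho(e)$, which is $X$ or $Y$ in direction $i$ and $1$ in the other directions. On a square involving $i$, we have $d\rho=1$ if the pair is regular and $d\rho=\pi$ otherwise. By \ref{C3}, $\psi$ changes by the same factor. So $\varphi\rho$ is an edge assignment for the new arrows, and it gives the same differential.
\end{proof}

\subsection{The proof of invariance}

Let $T$ contain, in a small disk, a positive kink, two cancelling crossings, or one side of $R_3$. Inside this disk we identify isotopic flat tangles without circles by means of the trace of an isotopy.\footnote{The trace is unique up to chronological isotopy, because the complementary regions are disks and the group of diffeomorphisms of a disk fixing its boundary is contractible \cite{Sm}.} Write a state as $(\xi,v)$, where $\xi$ resolves the crossings in the disk and $v\in\{0,1\}^n$ resolves the $n$ outer ones. An edge is either $(\xi,e)$ with $e$ an edge of $I^n$, or a local edge such as $(10*,v)$. Choose an edge assignment $\varphi$. Let $C=\bra T$, and let $C_\xi$ be the sum of the terms with a given $\xi$, together with the differential of the outer edges.

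The three pictures have the same shape. Exactly one local resolution $\alpha$ contains a circle $O$. It is $\alpha=0$ for $R_1$, $\alpha=10$ for $R_2$ with a suitable numbering, and $\alpha=101$ for $R_3$. Write this resolution as $\Sigma\sqcup O$. Every local edge entering $\alpha$ splits off $O$. The only local edge leaving $\alpha$ merges $O$ with a strand, and it ends at the last resolution $\tau=1\cdots1$.

Let $N$ be obtained from $C_\alpha$ by erasing $O$, shifting by $\{-1\}$, and replacing $\varphi(\alpha,e)$ with
\[
\varphi_N(e)=\varphi(\alpha,e)\,\lambda\big(\sigma(s_e),\sigma(\eps)\big).
\]
By \ref{C3}, the death of $O$ is a chain map $\eps\colon C_\alpha\to N$. Moreover $\varphi_N$ is an edge assignment for the diagram with $\Sigma$ in the disk. Indeed, $O$ has no effect on $\psi$, and the new factor has trivial coboundary because the two paths around a square have the same total 2-index.

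Form $C'$ from $C$ by deleting $C_\tau$, replacing $C_\alpha$ with $N$, and composing the local edges that enter $\alpha$ with $\eps$.

\begin{lemma}\label{lem:reduce}
$C'$ is a complex, homotopy equivalent to $C$.
\end{lemma}

\begin{proof}
Let $p\colon C\to C'$ be $\eps$ on $C_\alpha$, zero on $C_\tau$, and the identity elsewhere. It commutes with the differentials. By Lemma~\ref{lem:circle} it is a split epimorphism in each degree, so $C'$ is a complex. The same lemma shows that the kernel of $p$ is the sum of $C_\tau$ and the images of the births $\eta$ in $C_\alpha$. In the kernel, $C_\tau$ is a subcomplex. The connecting map into $C_\tau$ is, for each $v$, a unit times a birth followed by a merge, and is therefore invertible by \ref{C1} and \ref{C2}. Both parts of Lemma~\ref{lem:cancel} now apply in turn.
\end{proof}

\begin{lemma}\label{lem:R12}
The homotopy type of $\Kh(T)$ is unchanged by $R_1$ and $R_2$.
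\end{lemma}

\begin{proof}
Let $T'$ be the diagram with fewer crossings. For $R_1$ we have $C'=N=\bra{T'}\{-1\}$, and the shift is compensated by the extra positive crossing of $T$.

For $R_2$, the complex $C'$ consists of $C_{00}$, $N$ and $C_{01}$, and $C_{01}$ is a subcomplex. In the quotient, the connecting map $C_{00}\to N$ is, for each $v$, a unit times a split followed by a death, so it is invertible. Hence $C\simeq C_{01}$ by Lemma~\ref{lem:cancel}. Now $C_{01}$ is $\bra{T'}$ with the restricted edge assignment and with both gradings raised by one. This is compensated by the extra positive and negative crossings of $T$.
\end{proof}

For the third move we must also compare coefficients on the two sides. We do so by arranging that both reduce to edge assignments on one projective system.

\begin{lemma}\label{lem:R3}
The homotopy type of $\Kh(T)$ is unchanged by $R_3$.
\end{lemma}

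\begin{proof}
The move preserves $n_\pm$, so it suffices to compare brackets. Draw the braid $t_1t_2t_1$ upwards, number its crossings from the bottom, and let all three arrows point to the right. Let $U_k$ be the $1$-resolution of $t_k$, and $\mathbf 1$ the trivial braid. The local resolutions are
\[
\begin{array}{c|ccccccc}
\xi&000&100,\ 001&010&110&011&101&111\\\hline
&\mathbf 1&U_1&U_2&U_1U_2&U_2U_1&U_1\sqcup O&U_1
\end{array}
\]
The saddles on $*00$ and $00*$ are the same cobordism $\mathbf 1\to U_1$, as one arrow slides to the other.

By Lemma~\ref{lem:unique} we may rescale the vertices $(100,v)$ and $(001,v)$ so that
\[
\varphi(10*,v)=1,\qquad \varphi(*01,v)=-Y\qquad\text{for all }v.
\]
This has three consequences.
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item The turned arrow of the third crossing points to $O$, and that of the first points away from it. So $\eps s_3=\id$ and $\eps s_1=Y\id$. In $C'$ the maps $C_{100}\to N$ and $C_{001}\to N$ are thus $\id$ and $-\id$.
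\item On the square $(*0*,v)$ we have $\psi=Y$. Indeed, if the first two strands lie on different circles, the pair is merge--split with both arrows starting on the same circle. Otherwise it is a regular pair of splits. The equation $\psi\,d\varphi=-1$ now gives $\varphi(*00,v)=\varphi(00*,v)$.
\item Splitting off $O$ forms a regular pair with every outer saddle. The equation $\psi\,d\varphi=-1$ on the squares $(10*,e)$ and $(*01,e)$ gives
\[
\varphi(100,e)=-\lambda\big((0,1),\sigma(s_e)\big)\,\varphi(101,e)=\varphi(001,e).
\]
In particular $C_{100}=C_{001}$ as complexes.
\end{enumerate}
By (a)--(c), the terms $C_{000}$, $C_{010}$, $C_{110}$, $C_{011}$ and the diagonal of $C_{100}\oplus C_{001}$ form a subcomplex $C''$ of $C'$, which is a direct summand in each degree. The quotient is $C_{100}\xrightarrow{\id}N$. So $C\simeq C''$ by Lemmas~\ref{lem:cancel} and~\ref{lem:reduce}.

The faces $**0$ and $0**$ are the cubes of resolutions of $t_1t_2$ and $t_2t_1$. Let $\Gamma$ be obtained by gluing these two squares along their edges $\mathbf 1\to U_1$ and $\mathbf 1\to U_2$. It is a disk, with vertices arranged by height as
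\[
\mathbf 1,\qquad U_1,\ U_2,\qquad U_1U_2,\ U_2U_1 .
\]
The cubes of the two diagrams having $t_1t_2$ and $t_2t_1$ in place of the braid glue to a projective system on $\Gamma\times I^n$. By (b) and (c), $\varphi$ descends to the edges of $\Gamma\times I^n$. It is an edge assignment there, since every square comes from a square of the original cube. The complex $C''$ is the sum of the objects of this system with differential $\sum_e\varphi(e)s_e$.

The same argument applies to $t_2t_1t_2$, with $U_1$ and $U_2$ exchanged and the arrows still pointing to the right. It produces an edge assignment on the same projective system. Since $\Gamma\times I^n$ is contractible, the two reduced complexes are isomorphic by Lemma~\ref{lem:unique}.
\end{proof}

\begin{theorem}[Putyra]\label{thm:main}
Let $T$ and $T'$ be diagrams of the same oriented tangle with endpoints $B$, with any arrows and any edge assignments. Then $\Kh(T)$ and $\Kh(T')$ are homotopy equivalent, by maps of degree zero, as complexes in $\Mat(\Cob(B))$. This remains true if the torus relation is not imposed.
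\end{theorem}

\begin{proof}
Edge assignments exist by Theorem~\ref{thm:formula}. Lemma~\ref{lem:arrows} covers the choices and planar isotopy, and Lemmas~\ref{lem:R12} and~\ref{lem:R3} cover the Reidemeister moves. All the maps used have degree zero, and the torus relation appears in none of the proofs.
\end{proof}

\section{Odds and ends}

Theorem~\ref{thm:formula} also gives the statement that is checked configuration by configuration in \cite[Chapter 2, \S6]{P08}.

\begin{corollary}
Consider saddles supported in pairwise disjoint disks. If a sequence of exchanges of consecutive saddles restores the initial order, then the product of its coefficients is $1$.
\end{corollary}

\begin{proof}
Replace each arrow by a crossing. An order of the saddles is a path through the cube of resolutions. An exchange with coefficient $\psi$ multiplies the product of $\varphi$ along the path by $-\psi$, and the number of exchanges is even.
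\end{proof}

For $X=Z=1$ and $Y=-1$ we obtain an explicit sign assignment for odd Khovanov homology. With $A=G_v-e_i$, the sign of the edge $(v,i)$ is $-1$ raised to the power
\[
\begin{cases}
\theta(A,e_i)+\beta(A+e_i)+\#\{j<i: v_j=1,\ j\text{ cutting}\},& i\text{ joining},\\
\theta(A,e_i)+\#\{j<i: v_j=1\},& i\text{ cutting}.
\end{cases}
\]
The lack of an explicit construction was noted by Shumakovitch \cite{Sh}. For an algorithmic one, see Sch\"utz \cite{Sch}.

Finally, the proof is not sensitive to conventions. Reading \ref{C3} in the opposite direction replaces $Z$ by $Z^{-1}$. One may also interchange the values $1$ and $\pi$ for split--merge pairs, which is the choice between the types X and Y of \cite{ORS}; see \cite{MW} for a comparison of the two theories. Theorem~\ref{thm:formula} then holds with the edges of all cutting crossings reversed, and the rest of the argument is unchanged.

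\end{document}
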